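# Gapped Kitaev lattice models are unitary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halbig and Krähmer extended Kitaev's lattice model to non-semisimple Hopf algebras. We determine when such a model can be protected by an energy gap. For every non-semisimple complex Hopf algebra with a pair in involution, and every inner product, the Hermitian Hamiltonian of an $R\times R$ patch of the square lattice has gap at most $32\pi^2/R^2$. More generally, a Kitaev model can keep a uniform gap in the presence of four point defects if and only if its Hopf algebra is a Kac algebra. A Levin–Wen model can do so if and only if its fusion category is unitarisable. No error-correction property is assumed: we derive it from the gap. As examples, bosonisations of Nichols algebras and the Yang–Lee string-net are discussed.

## 1. Introduction

### 1.1. Topological protection

Kitaev's proposal for a fault-tolerant quantum memory [Ki] rests on two properties of a lattice Hamiltonian. Its ground space depends only on the topology of the surface, and it is separated from the excited states by a gap that persists as the lattice grows. Both hold for the models built from a Kac algebra, that is, a finite-dimensional Hopf $C^*$-algebra [BMCA], or from a unitary fusion category [LW].

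The first property is algebraic and survives well beyond this setting. Halbig and Krähmer [HK] established a version of it for all finite-dimensional Hopf algebras with a pair in involution. The second property involves an inner product and is not treated in [HK]. It is the subject of this article.

### 1.2. Summary of the results

The model of [HK] places a copy of a Hopf algebra $H$ on each edge of a graph $\Gamma$ and lets the Drinfeld double act at each site. Choose *any* inner products on the edges. The Hamiltonian is the sum, over all sites, of the orthogonal projections that penalise a departure from the vacuum. For a Kac algebra with its standard inner product, this is Kitaev's Hamiltonian.

**Theorem A** (Theorems 3.4 and 3.5). *Let $H$ be a non-semisimple finite-dimensional complex Hopf algebra with a pair in involution. Equip the square lattice with any translation-invariant choice of inner products.*

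1. *For each $L\geq3$, the gap on the $L\times n$ torus is at most $C_L(\log n/n)^2$ for infinitely many $n$.*
2. *The gap of every $R\times R$ patch is at most $32\pi^2/R^2$.*

Computing with anyons requires altering the Hamiltonian at a few sites in order to hold them in place. Let $\delta(\Gamma)$ be the smallest gap that occurs when at most four sites are altered (Definition 2.7). A *round* graph is a bounded-degree lattice that resembles a round sphere at large scales, such as a subdivided cube.

**Theorem B** (Theorem 6.3). *Consider the Kitaev model of a finite-dimensional complex Hopf algebra $H$ with a pair in involution, or the Levin–Wen model of a spherical fusion category $\mathcal C$.*

1. *If $H$ is a Kac algebra, or $\mathcal C$ is unitary with its canonical spherical structure, the standard inner products give $\delta(\Gamma)\geq1$ for all $\Gamma$.*
2. *If $H$ admits no Kac structure, or $\mathcal C$ no unitary structure, then for all choices of inner products and all round graphs of diameter $\ell\geq2$,*
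$$\delta(\Gamma)\leq C\,\frac{\log\ell}{\ell}.$$

The torus statement of Theorem A and the semisimple case of Theorem B also rule out every other gapped local Hamiltonian with the same ground spaces (Corollary 6.4).

### 1.3. The guiding example: the W state

On a ring of $n$ qubits, let $G$ be spanned by $\Omega=|0\cdots0\rangle$ and $\sum_i\sigma_i^+\Omega$. Every lowering operator $\sigma^-_i$ restricts to the same square-zero operator $N$ on $G$, of norm $n^{-1/2}$.

If $G$ were a gapped ground space, distant operators would be almost uncorrelated. Realising $N$ at one place and $N^\dagger$ at another, we would find that $[N,N^\dagger]$ is exponentially small. But its norm is $1/n$; compare [GT].

Here $G$ is the dual of $\mathbb C[x]/(x^2)$ and $N$ is multiplication by $x$. In Theorem A, the Drinfeld double plays the part of this algebra.

### 1.4. From Galois conjugates to Hopf algebras

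That non-unitary theories should not describe gapped matter was argued by Read for quantum Hall states [Re]. The closest rigorous predecessor of our results is due to Freedman, Gukelberger, Hastings, Trebst, Troyer and Wang [FGH]. For the Yang–Lee string-net, they introduced a Hermitian Hamiltonian of the kind used here and found it numerically to be gapless. They proved that no local change of basis turns its ground states into those of a Hermitian model with the *code property*, meaning that local operators act on the ground space as scalars. Their argument extends to many other non-unitary theories.

The idea that the code property forces unitarity is theirs. In their theorem it is a hypothesis, whereas we deduce it from the gap. We also treat every non-unitarisable fusion category, as well as the non-semisimple models.

Conditions of local indistinguishability like the one we derive are taken as axioms in [MZ] and [JNPW]. Liu and Zhao reconstruct a unitary fusion category from axioms on wave functions [LZ], and Yang measures the failure of associators to be unitary [Ya]. In one dimension, Delcamp, Heng and Yu relate a non-semisimple symmetry to W states and to a loss of Hermiticity [DHY]. The non-semisimple models of [GLPS] use an indefinite inner product and lie outside our setting.

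### 1.5. The proofs in outline

For Theorem A, edge slides turn the square torus into a necklace. Its ground states are matrix product states over the Drinfeld double, and a nilpotent central element takes the role of $N$.

For Theorem B, the difficulty is that anyons are moved by non-unitary operators. A string of length $\ell$ may have norm $C^\ell$, which overwhelms the exponential decay of correlations. We therefore never transport a fixed state. Instead, we track the *largest* expectation value of a local observable and maximise afresh after each step (Lemma 5.1). The errors then add up rather than multiply. Merging all distant anyons leaves a one-dimensional space, which yields the code property. Comparing the two ways of fusing three anyons then shows that the associator is almost unitary, and Ocneanu rigidity finishes the proof.

### 1.6. Structure of the paper

Section 2 sets up the Hamiltonians, and Section 3 treats non-semisimple Hopf algebras. Section 4 describes the local operators of semisimple models. They are used in Section 5 to derive the code property and in Section 6 to derive unitarity. Section 7 contains examples and records what is not proved.

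## 2. Hamiltonians on Kitaev graphs

We recall the Kitaev model in Section 2.1 and the Levin–Wen model in Section 2.2. We then define their Hamiltonians and state the one consequence of a gap that we need.

### 2.1. The extended Hilbert space

**Convention 2.1.** Let $H$ be a finite-dimensional complex Hopf algebra with a pair in involution $(p,\chi)$. If $H$ is semisimple, we take the pair $(1,\varepsilon)$, which gives the classical model. Let $M$ be the space $H$ with
$$g\triangleright m\triangleleft h=\chi^{-1}(h_{(2)})\,gmh_{(1)},\qquad m_{[-1]}\otimes m_{[0]}\otimes m_{[1]}=m_{(1)}\otimes m_{(2)}\otimes m_{(3)}p .$$
We identify Yetter–Drinfeld modules monoidally with modules over the Drinfeld double $D$. The algebra $D$ is symmetric, being unimodular with inner $S^2$, and it is semisimple only if $H$ is [Ra].

A *Kitaev graph* is a connected ribbon graph with directed edges and one marked corner, the *cilium*, at each vertex, such that each face contains exactly one cilium. A *site* is a vertex together with the face of its cilium. The cilium orders the half-edges at the vertex linearly.

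The toral graph $\mathbf T$ has one site and two edges. The annular graph $\mathbf A$ is a loop enclosing a second edge that ends in a univalent vertex. Its sites are called *outer* and *inner*.

Put $\mathbb M_\Gamma=\bigotimes_{\text{edges}}M$. We use three facts from [HK, §§3, 5.2, 6.3, 7.2]; the slides go back to [MV].

* **(K1)** Each site $v$ gives an action $x\mapsto x_v$ of $D$ on $\mathbb M_\Gamma$, involving only the edges of its vertex and face. Different sites commute.
* **(K2)** A slide of a half-edge along a neighbouring edge, not passing a cilium, is an invertible operator on these two edges that intertwines all site actions. Slides, edge reversals and relabellings turn a graph of genus $g$ with $b$ sites into $\mathbf T^{\#g}\#\mathbf A^{\#(b-1)}$. Any chosen site can be made the one at which the summands are joined.
* **(K3)** Joining two sites, by concatenating their lists of half-edges, replaces their actions by the tensor product action. This is immediate from the definition of the actions, also when both sites lie on one graph.

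**Lemma 2.2.** *The space $\mathbb M_{\mathbf A}$ is free of rank one over $D$ at either site.*

*Proof.* Let $m$ decorate the loop and $n$ the other edge. The inner site acts and coacts by
$$h\bullet(m\otimes n)=m\otimes n\triangleleft S(h),\qquad m\otimes n\mapsto S(n_{[1]})m_{[-1]}n_{[-1]}\otimes m_{[0]}\otimes n_{[0]}.$$
Hence $M\otimes1$ is a subcomodule isomorphic to the regular one, and so it is cyclic over $H^*$. It generates $\mathbb M_{\mathbf A}$ under $H$. Thus $\mathbb M_{\mathbf A}$ is a cyclic $D$-module of dimension $\dim D$. By (K2), the two sites can be interchanged. ∎

**Definition 2.3.** The outer invariants of $\mathbb M_{\mathbf A}$ form a line. The *vacuum* is the character $\nu$ by which the inner site acts on it. For a set $Y$ of sites, $G_Y\subset\mathbb M_\Gamma$ is the subspace on which every site outside $Y$ acts by $\nu$.

If $H$ is semisimple with integral $\Lambda$, this line is spanned by $1\otimes\Lambda$ and $\nu$ is the counit.

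**Lemma 2.4.** *If $\Gamma$ has genus $g$, then $G_{\{v\}}\cong\mathbb M_{\mathbf T}^{\otimes g}$ as a $D$-module. If $g=0$ and $v\neq w$, then $G_{\{v,w\}}\cong\mathbb M_{\mathbf A}$, with $v$ corresponding to the outer and $w$ to the inner site.*

*Proof.* Apply (K2) with chosen site $v$. By Lemma 2.2, the inner $\nu$-eigenspace of each annulus is one-dimensional, and by definition it is the trivial outer module. Now use (K3). ∎

**Remark 2.5.** By Lemma 2.4 and [HK, §7.3], every protected space of [HK] is a bitensor product of its coefficient with $G_{\{v\}}$. For the coefficient with which they detect the genus, it is $G_{\{v\}}$ itself.

### 2.2. String-net spaces

Let $\mathcal C$ be a spherical fusion category, and let $Q$ be an object containing every simple object, with $\mathbb 1$ occurring once. We use the Levin–Wen model with a tail labelled $Q$ at each cilium; compare [HGW].

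A vertex of valence $k$ carries the space $\bigoplus\operatorname{Hom}(\mathbb 1,Q\otimes a_1\otimes\dots\otimes a_k)$, summed over simple labels of its half-edges. Now $\mathbb M_\Gamma$ denotes the tensor product of these spaces. The subspace $\mathbb S_\Gamma$ on which the labels match along all edges is the string-net space of the thickened graph $\Sigma_\Gamma$, with one point labelled $Q$ on each boundary circle [Kir].

Put $\mathcal Z=Z(\mathcal C)$ and let $X\in\mathcal Z$ be the object induced from $Q$. It contains every simple object of $\mathcal Z$, and the unit once. The tube algebra $D=\operatorname{End}(X)$ acts locally at each site. Its character $\nu$ on the unit summand describes a trivial tail together with the usual plaquette condition. We define $G_Y\subset\mathbb S_\Gamma$ as before. Local operators on $\mathbb S_\Gamma$ are extended by zero to mismatched labels on the edges they involve.

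If $H$ is semisimple, decomposing each edge as $H\cong\bigoplus V\otimes V^*$ identifies its extended Hilbert space with $\mathbb S_\Gamma$ for $\mathcal C=\operatorname{Rep}H$ and $Q=H$. This changes supports by a bounded distance and matches the vacuum conditions site by site [BCKA, BK]. We can therefore treat all semisimple models together.

### 2.3. Hamiltonians and defects

**Convention 2.6.** Fix $\kappa\geq4$. Hamiltonians are considered on graphs whose valences and face lengths are at most $\kappa$. Each tensor factor of $\mathbb M_\Gamma$ carries an arbitrary inner product. We only require it to lie within a factor $\kappa$ of a reference inner product, fixed once for each type of factor. The positive constants $c,C$ may change from line to line and depend only on $\kappa$ and the input data. Distances refer to the graph metric.

**Definition 2.7.** For a site $v$ and a two-sided ideal $I\subset D$, let $h_v^I$ be the orthogonal projection, on the tensor factors of $v$, whose kernel consists of the vectors annihilated by $I$. The *Hamiltonian* is
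$$\mathcal H=\sum_vh_v^{\ker\nu}.$$
In the Levin–Wen model, the kernel of $h_v^I$ is taken among vectors with matching labels around the face. We also add, for each edge, the orthogonal projection whose kernel consists of the vectors with matching labels there.

A *defect* is a site at which $\ker\nu$ is replaced by another ideal. It is a *hole* if that ideal is zero. We write $\mathcal H_Y$ for the Hamiltonian with holes at $Y$, and $P_Y$ for the orthogonal projection onto its kernel $G_Y$.

The *gap* of a Hamiltonian is its smallest non-zero eigenvalue. We let $\delta(\Gamma)$ be the least gap of a Hamiltonian with at most four defects.

**Definition 2.8.** A Kitaev graph of genus zero is *round* if it is $(\kappa,\kappa)$-quasi-isometric to a round 2-sphere of some radius.

For large $\kappa$, subdivided cubes give round graphs of unbounded diameter, after the refinement of [HK, §2.3]. Round graphs inherit two properties from the sphere.

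* **(R1)** A ball of radius $r$ contains at most $C(1+r)^2$ sites.
* **(R2)** Two sites at distance at least $d\geq C$ from $v$ are joined by a simple path that stays at distance at least $cd$ from $v$.

### 2.4. Decay of correlations

A vector is *excited only in* a set $A$ if it is annihilated by each term of the Hamiltonian whose support misses $A$. The next lemma is the argument of Gosset and Huang [GH].

**Lemma 2.9.** *Let one of the above Hamiltonians have gap at least $\xi^{-2}$, where $\xi\geq1$, and let $P$ project onto its kernel. If $\varphi,\psi$ are excited only in two sets at distance $d$, then*
$$|\langle\varphi,(1-P)\psi\rangle|\leq Ce^{-cd/\xi}\|\varphi\|\|\psi\|.$$
*In particular, operators $O,O'$ with supports at distance $d$ satisfy*
$$\|PO(1-P)O'P\|\leq Ce^{-cd/\xi}\|O\|\|O'\|.\tag{2.1}$$

*Proof.* Arrange the terms $h$ in boundedly many layers, each with disjoint supports. Let $\Pi$ be the product of all $1-h$, layer by layer, and put $T=\Pi^\dagger\Pi$. Then $T=1$ on the kernel. By the detectability lemma [AAV], $0\leq T\leq1-c\xi^{-2}$ on its orthogonal complement.

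In $T^k\psi$, all factors farther than $Ck$ from the excited set of $\psi$ act trivially and can be dropped. If $k\leq cd$, the remaining factors fix $\varphi$. Hence $\langle\varphi,f(T)\psi\rangle=\langle\varphi,\psi\rangle$ for every polynomial $f$ of degree at most $cd$ with $f(1)=1$. A rescaled Chebyshev polynomial achieves $\|f(T)-P\|\leq Ce^{-cd/\xi}$. ∎

## 3. Non-semisimple models are gapless

Throughout this section, $H$ is not semisimple, so the Jacobson radical $J$ of $D$ is non-zero. We first close the gap on an arbitrary spherical lattice using two defects. On the square lattice, we then close it without any.

### 3.1. Two defects on a sphere

**Theorem 3.1.** *If $\Gamma$ has genus zero and diameter $\ell\geq2$, then $\delta(\Gamma)\leq C(\log\ell/\ell)^2$.*

*Proof.* Choose $v,w$ at distance $\ell$ and put $G=G_{\{v,w\}}$. By Lemmas 2.2 and 2.4, we can identify $G$ with $D$ so that $v$ acts by the left and $w$ by the right multiplications. The left and right socles of a symmetric algebra agree. Hence $J_v$ and $J_w$ annihilate the same proper subspace $W\subset G$.

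Consider the two Hamiltonians with a hole at one of $v,w$ and the ideal $J$ at the other. Both have kernel $W$. Suppose both have gap at least $\xi^{-2}$, with $\xi\geq1$.

Since $G/W$ has non-zero socle, there is a unit vector $\psi\in G$ with $\psi\perp W$ and $J_v\psi\subset W$. Let $x$ belong to a fixed basis of $J$ and put $\varphi=x_v\psi\in W$. For the Hamiltonian with the hole at $v$, the vector $x_v^\dagger\varphi$ is excited only near $v$, and $\psi$ only near $w$. Lemma 2.9 gives
$$\|\varphi\|^2=\langle x_v^\dagger\varphi,\psi\rangle\leq Ce^{-c\ell/\xi}\|\varphi\|.$$

For the other Hamiltonian, $\psi$ is orthogonal to the kernel and violates only the term at $v$. Locally, $h_v^J\leq C\sum_xx_v^\dagger x_v$. Therefore
$$\xi^{-2}\leq\langle\psi,h_v^J\psi\rangle\leq Ce^{-c\ell/\xi}.$$
This implies $\xi^{-1}\leq C\log\ell/\ell$. ∎

### 3.2. The square torus as a necklace

Let $\Gamma_{L,n}$ be the square lattice on $\mathbb Z/n\times\mathbb Z/L$, with $L,n\geq3$. Edges point east and north, and cilia point north-east. Thus the order at each vertex is $[\mathsf N,\mathsf W,\mathsf S,\mathsf E]$. We fix one inner product for horizontal and one for vertical edges.

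*Block $i$* consists of the vertical edges of column $i$ and the horizontal edges between columns $i-1$ and $i$. Until the end of Theorem 3.4, constants may depend on $L$.

**Lemma 3.2.** *There are a genus zero Kitaev graph $\Theta$ with sites $v_\pm$ and an invertible operator $U$ on a block, both independent of $n$, with the following properties.*

1. *The operator $U^{\otimes n}$ intertwines the site actions of $\Gamma_{L,n}$ with those of the necklace obtained from $n$ copies of $\Theta$ by joining $v_+$ of each copy to $v_-$ of the next. The joints are the sites $(i,0)$.*
2. *Copy $i$ lies in blocks $i$ and $i+1$, and its site $v_-$ acts within block $i$.*

*Proof.* For $j=L-1,\dots,1$ in turn, slide the half-edge $\mathsf W$ at $(i,j)$ northwards along column $i$ until it reaches $(i,0)$. Then slide it westwards along row $0$ to $(i-1,0)$. No cilium is passed and only block $i$ is involved. The procedures for different $i$ do not interfere.

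Afterwards, the order at $(i,j)$ is $[\mathsf N,\mathsf S,\mathsf E]$ for $j\neq0$. At $(i,0)$ it is
$$[\mathsf N,\mathsf W,\mathsf S,\mathsf W'_{L-1},\dots,\mathsf W'_1,\mathsf E],$$
where $\mathsf W'_j$ came from $(i+1,j)$.

Splitting off the last half-edge at every $(i,0)$ leaves $n$ copies of a graph $\Theta$. It consists of a column, a pendant edge ending in $v_-$, and $L-1$ chords from $v_+=(i,0)$ to the other vertices of the column. The chords bound two bigons and $L-2$ triangles, each containing one cilium. The remaining face consists of the pendant edge and the west side of the column, and it contains the cilium of $v_-$. So $\Theta$ is a Kitaev graph with $L+1$ sites and $2L$ edges, hence of genus zero. ∎

**Proposition 3.3.** *There are a matrix algebra $\operatorname{Mat}$ and elements $A_k\in D\otimes\operatorname{Mat}$, indexed by an orthonormal basis of a block and independent of $n$, such that*
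$$\tau\longmapsto\psi_\tau=\sum_{k_1,\dots,k_n}(\tau\otimes\operatorname{tr})(A_{k_n}\cdots A_{k_1})\,|k_1\cdots k_n\rangle$$
*maps $D^*$ isomorphically onto $G_{\{(0,0)\}}$, and the traces on $D$ onto $G_\emptyset$. For central $z\in D$, there is an operator $Z$ on a block whose copy $Z_i$ on any block $i$ satisfies $Z_i\psi_\tau=\psi_{\tau(z\,\cdot\,)}$.*

*Proof.* Let $B$ be the space $G_{\{v_-,v_+\}}$ of $\Theta$. By (K3), the vacuum condition at a joint is equivalent to $x_{v_-}\psi=\sigma(x)_{v_+}\psi$ for all $x\in D$. Here $\sigma$ is the anti-automorphism $\sigma(x)=S(x_{(1)})\nu(x_{(2)})$. Make $B^*$ a bimodule by
$$(x\cdot y\cdot x')(\beta)=y\big(\sigma(x)_{v_+}x'_{v_-}\beta\big).$$
A vector in $B\otimes B$ then satisfies the vacuum condition at the joint exactly when it descends to a functional on $B^*\otimes_DB^*$, with the later copy on the left.

By Lemmas 2.2 and 2.4, and since $D$ is symmetric, $B^*$ is free of rank one on either side. It is therefore an invertible bimodule. Applying Lemma 2.4 both to $\Theta$ and to two joined copies gives $B^*\otimes_DB^*\cong B^*$. Hence $B^*\cong D$.

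It follows that the necklace states satisfying all conditions except at the last joint are the functionals
$$(y_1,\dots,y_n)\mapsto\tau(y_n\cdots y_1),\qquad\tau\in D^*.$$
The last condition says that $\tau$ is a trace. A central element $z$, acting at any $v_-$, sends $\tau$ to $\tau(z\,\cdot\,)$. So we take $Z=U^{-1}z_{v_-}U$.

Finally, choose a product basis $|j\rangle|k\rangle$ of $\mathbb M_\Theta$ according to the two blocks that a copy meets. Let $y_{jk}\in B^*=D$ be the restricted coordinate functionals. The coordinates of a necklace state are $\tau(y_{j_nk_n}\cdots y_{j_1k_1})$, and block $i$ carries the indices $(k_{i-1},j_i)$. This has the claimed form for the elements $\sum_{k'}y_{jk'}\otimes E_{k'k}$, indexed by $(k,j)$, where the $E_{k'k}$ are matrix units. Applying $U^{-1}$ and passing to an orthonormal basis replaces these elements by linear combinations. ∎

### 3.3. The gap on tori and patches

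**Theorem 3.4.** *Fix $L\geq3$, and let $Y$ be empty or $\{(0,0)\}$. For infinitely many $n$, the gap of $\mathcal H_Y$ on $\Gamma_{L,n}$ is at most $C(\log n/n)^2$.*

*Proof.* For a representation $\pi$ of $D$, define the transfer matrix
$$\mathbb E_\pi=\sum_k(\pi\otimes\mathrm{id})(A_k)\otimes\overline{(\pi\otimes\mathrm{id})(A_k)}.$$
Fix a non-semisimple block $D_0$ of the algebra $D$. Among its simple modules, choose $V$ for which the spectral radius $\lambda$ of $\mathbb E_V$ is largest. Let $\operatorname{tr}_V$ be its character.

Let $\tau$ be a symmetrising trace of $D_0$, extended by zero to $D$. There is a central $z\in D_0$ with $\tau(z\,\cdot\,)=\operatorname{tr}_V$. It annihilates the non-zero radical of $D_0$, so it is not invertible in $D_0$. As the centre of $D_0$ is local, $z$ lies in the radical. Thus $z^2=0$.

We now compare the norms of $\psi_{\operatorname{tr}_V}$ and $\psi_\tau$. First, $\|\psi_{\operatorname{tr}_V}\|^2=\operatorname{tr}\mathbb E_V^n$ is non-zero, so $\lambda>0$. For infinitely many $n$, the $n$-th powers of the phases of all eigenvalues of modulus $\lambda$ are close to $1$. Along this subsequence, $\|\psi_{\operatorname{tr}_V}\|^2\geq\lambda^n/2$.

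Second, a composition series makes the transfer matrix of the regular $D_0$-module block triangular. Its diagonal blocks are the mixed transfer matrices of pairs of simple modules. The entries of their $n$-th powers are inner products of matrix product states, so by Cauchy–Schwarz their spectral radii are at most $\lambda$. Since $\tau$ is a matrix coefficient of the regular module, $\|\psi_\tau\|^2\leq Cn^C\lambda^n$.

All the operators $Z_i$ restrict to the same operator $N$ on $G_Y$. We have shown that $N^2=0$ and that $\|N\|^2\geq cn^{-C}$ along the subsequence. Suppose the gap is at least $\xi^{-2}$, with $\xi\geq1$, and put $m=\lfloor n/2\rfloor$. Then
$$N^\dagger N=P_YZ_0^\dagger Z_mP_Y=P_YZ_mZ_0^\dagger P_Y.$$
By (2.1), this differs from $NN^\dagger$ by at most $Ce^{-cn/\xi}$. Since $N^2=0$, we have $\|[N,N^\dagger]\|=\|N\|^2$. Hence $\xi^{-1}\leq C\log n/n$. ∎

The passage to patches uses the finite-size method of Knabe [Kn], with weights as in [GM].

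**Theorem 3.5.** *The gap $\gamma_R$ of $\sum_{v\in\{1,\dots,R\}^2}h_v^{\ker\nu}$ is at most $32\pi^2/R^2$.*

*Proof.* Work on a torus with $L,n>2R+2$ and gap $\gamma$, and abbreviate $h_v=h_v^{\ker\nu}$. Put $\theta=\pi/(R+1)$. Define $w(i,j)=\sin(i\theta)\sin(j\theta)$ on the patch, and $w=0$ elsewhere. Let
$$K_u=\sum_vw(v-u)h_v,\qquad a(k)=\sum_vw(v)w(v+k).$$
Then $a(k)\leq a(0)=(R+1)^2/4$. For the eight nearest and diagonal neighbours $k$, we have $a(k)\geq a(0)\cos^2\theta$.

For neighbouring sites, $h_vh_{v'}+h_{v'}h_v\geq-h_v-h_{v'}$. For all other pairs, the supports are disjoint and $h_vh_{v'}\geq0$. Therefore
$$\sum_uK_u^2=\sum_{v,v'}a(v-v')h_vh_{v'}\leq a(0)\big(\mathcal H^2+8\theta^2\mathcal H\big).\tag{3.1}$$

Let $\psi$ be a unit eigenvector of $\mathcal H$ with eigenvalue $\gamma$ that is also an eigenvector of the translations. Then $\langle\psi,h_v\psi\rangle=\epsilon:=\gamma/(Ln)$ for all $v$. Let $\Pi_u$ project onto the range of $K_u$. This is also the range of the unweighted patch Hamiltonian, so $\|\Pi_u\psi\|^2\leq R^2\epsilon/\gamma_R$. Moreover,
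$$\|\Pi_u\psi\|\,\|K_u\psi\|\geq\langle\psi,K_u\psi\rangle=\epsilon\sum_vw(v)\geq\epsilon\,a(0).$$
Thus $\|K_u\psi\|^2\geq\epsilon\,a(0)^2\gamma_R/R^2$. Summing over $u$ and using (3.1) gives $\gamma_R\leq4\gamma+32\theta^2$. By Theorem 3.4, $\gamma$ can be made arbitrarily small. ∎

## 4. Local operators in semisimple models

From now on the model is semisimple, with $\mathcal Z$, $X$ and $D=\operatorname{End}(X)$ as in Section 2.2. For each simple $a\in\mathcal Z$, fix morphisms $\iota_a\colon a\to X$ and $\pi_a\colon X\to a$ with $\pi_a\iota_a=\mathrm{id}$. Write $e_a=\iota_a\pi_a$, and let $z_a\in D$ be the corresponding central idempotent.

We use that string-net spaces form a modular functor, isomorphic to that of $\mathcal Z$ [Kir, Ba]. In genus zero this says the following. Once the boundary circles are joined in a chain by disjoint arcs, the space with boundary labels $V_1,\dots,V_k$ is $\operatorname{Hom}(\mathbb 1,V_1\otimes\dots\otimes V_k)$. Gluing along a circle corresponds to composition, and a point labelled $Q$ corresponds to the label $X$.

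**Proposition 4.1.** *Let $\Gamma$ have genus zero.*

1. *For adjacent sites $u,u'$, there is a set $\mathcal S$ of at most $C$ operators, of norm at most $C$ and supported within distance $C$ of $u$, such that for all $Y\ni u$ and $\psi\in G_Y$,*
$$s\psi\in G_{(Y\setminus\{u\})\cup\{u'\}}\ \text{ for all }s\in\mathcal S,\qquad\max_{s\in\mathcal S}\|s\psi\|\geq c\|\psi\|.$$
2. *For a geodesic $u_0,\dots,u_k$, there is an isomorphism*
$$G_{\{u_0,\dots,u_k\}}\cong\operatorname{Hom}(\mathbb 1,X^{\otimes(k+1)})$$
*under which the site $u_t$ acts on factor $t$. The action of $f\in\operatorname{End}(X\otimes X)$ on the factors $t,t+1$ is implemented by an operator $f^{(t)}$, linear in $f$. It is supported within distance $C$ of $u_t$ and has norm at most $C\|f\|$, for a fixed norm on $\operatorname{End}(X\otimes X)$.*

*Proof.* Join the boundary circles of adjacent sites $u,u'$ by an arc through their two vertex discs and a connecting band. A regular neighbourhood of the arc and the two circles is a pair of pants. With its third circle labelled by $V^*$, its string-net space is $\operatorname{Hom}(V,X\otimes X)$. So $\operatorname{End}(X\otimes X)$ acts on it, naturally in $V$.

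By gluing, this algebra acts on $\mathbb S_\Gamma$ and commutes with all other sites. Cutting $\Sigma_\Gamma$ across the bands that leave a neighbourhood of the two faces shows that only the tensor factors in this neighbourhood are involved. There are finitely many types of such neighbourhoods, which gives the norm bound.

For (1), note that $\mathbb 1\otimes X$ contains every simple object. Hence $\mathrm{id}_{X\otimes X}=\sum_js_j's_j$ for finitely many endomorphisms, where each $s_j$ has image in $\mathbb 1\otimes X$. The operators implementing the $s_j$ form $\mathcal S$.

For (2), choose the arcs of consecutive sites to be disjoint, with all marked points on the same side of the resulting chain. Continue the chain through the remaining circles. Imposing the vacuum on those circles replaces their labels by $\mathbb 1$. Compatibility with gluing identifies the action of the $t$-th pair of pants with the action on the factors $t,t+1$. ∎

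## 5. The gap implies the code property

We show that an operator near one anyon cannot detect the other anyons or their joint state. The main step is Lemma 5.1.

Throughout Sections 5 and 6.2, $\Gamma$ is round of diameter $\ell$, and $\mathcal H_Y$ has gap at least $\xi^{-2}$ whenever $|Y|\leq4$, where $\xi\geq1$. Put $n=\lfloor\ell/2\rfloor$, fix a geodesic $u_0,\dots,u_{2n}$, and let $w=u_{2n}$. We write $\epsilon(d)$ for any bound of the form $C\xi^3e^{-cd/\xi}$.

### 5.1. Moving distant holes

For a Hermitian operator $O$ and a non-zero subspace $E$, let $\mu(O,E)$ be the maximum of $\langle\psi,O\psi\rangle$ over the unit vectors in $E$.

**Lemma 5.1.** *Let $v\in Y$ with $|Y|\leq4$, let $e\in\{1\}\cup\{e_a\}_a$, and suppose $e_vG_Y\neq0$. Let $O$ be Hermitian. Let $\mathcal S$ be a finite set of operators of norm at most $C$, supported at distance at least $d>0$ from the supports of $O$ and $e_v$. Suppose that they map $e_vG_Y$ into a subspace $E$, and that $\max_s\|s\psi\|\geq c\|\psi\|$ on $e_vG_Y$. Then*
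$$\mu(O,e_vG_Y)\leq\mu(O,E)+Ce^{-cd/\xi}\|O\|.$$

*Proof.* Let the unit vector $\psi\in e_vG_Y$ attain the maximum $\mu$. Then $(O-\mu)\psi$ is orthogonal to $e_vG_Y$, that is,
$$P_Ye_v^\dagger(O-\mu)\psi=0.$$
Choose $s\in\mathcal S$ with $\|s\psi\|\geq c$. Since $e_v\psi=\psi$ and operators with disjoint supports commute,
$$\langle s\psi,(O-\mu)s\psi\rangle=\langle s^\dagger s\psi,\,e_v^\dagger(O-\mu)\psi\rangle=\langle s^\dagger s\psi,\,(1-P_Y)e_v^\dagger(O-\mu)\psi\rangle .$$
By (2.1), the right-hand side has modulus at most $Ce^{-cd/\xi}\|O\|$. Divide by $\|s\psi\|^2$. ∎

**Lemma 5.2.** *Let $v\neq w$ belong to $Y$, with $|Y|\leq4$, and let $e$ be as above. Let $O$ be Hermitian and supported within distance $r$ of $v$. If all other sites of $Y$ are at distance at least $d\geq C(r+1)$ from $v$, then*
$$\mu(O,e_vG_Y)\leq\mu(O,e_vG_{\{v,w\}})+\epsilon(d)\|O\|.$$

*Proof.* Move each hole other than $v$ and $w$ towards $w$ along a path as in (R2). If it meets another hole, the two merge. The number of holes never increases, so Proposition 4.1(1) and Lemma 5.1 apply at each step.

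Each path visits a site at most once. By (R1), the errors add up to at most
$$C\|O\|\sum_{k\geq cd}k^2e^{-c(k-r-C)/\xi}\leq\epsilon(d)\|O\|.\qquad∎$$

### 5.2. Local indistinguishability

**Proposition 5.3.** *For $0\leq t\leq n$ and simple $a\in\mathcal Z$, there is a state $\omega_{t,a}$ on $\operatorname{End}(\mathbb M_\Gamma)$ with the following property. Let $v=u_t$, let $Y,r,d$ be as in Lemma 5.2, and let $O$ be any operator supported within distance $r$ of $v$. For $\psi\in(e_a)_vG_Y$ and $\psi'\in(e_{a'})_vG_Y$,*
$$\big|\langle\psi',O\psi\rangle-\delta_{aa'}\,\omega_{t,a}(O)\langle\psi',\psi\rangle\big|\leq\epsilon(d)\|O\|\|\psi\|\|\psi'\|.$$

*Proof.* Put $G=G_{\{v,w\}}$ and $P=P_{\{v,w\}}$. By Proposition 4.1(2),
$$G\cong\operatorname{Hom}(\mathbb 1,X\otimes X)\cong\bigoplus_a\operatorname{Hom}(a,X)\otimes\operatorname{Hom}(a^*,X).$$
Hence $E=(e_a)_v(e_{a^*})_wG$ is a line. Let $\omega_{t,a}$ be its vector state.

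*The case $a=a'$.* Write $z_{a^*}=\sum_jy_je_{a^*}x_j$ in $D$. The operators $(e_{a^*}x_j)_w$ map $(e_a)_vG$ into $E$ and are jointly bounded below on it. For Hermitian $O$, apply Lemma 5.2 and then Lemma 5.1 to both $O$ and $-O$. This shows that the compression of $O$ to $(e_a)_vG_Y$ is within $\epsilon(d)\|O\|$ of the scalar $\omega_{t,a}(O)$. For general $O$, take real and imaginary parts.

*The case $a\neq a'$.* The operators $(z_a)_v$ and $(z_{a^*})_w$ restrict to the same idempotent $z$ on $G$. Representing $z$ at $w$ and using (2.1), we obtain
$$\|[z,PO'P]\|\leq\epsilon(d)\|O'\|$$
for every $O'$ supported within distance $r+C$ of $v$. Taking $O'=(z_a)_v^\dagger$ gives $\|[z,z^\dagger]\|\leq\epsilon(d)$. An idempotent has the orthogonal block form $\left(\begin{smallmatrix}1&b\\0&0\end{smallmatrix}\right)$, from which one reads off $\|z-z^\dagger\|\leq\|[z,z^\dagger]\|$.

For $\varphi\in(e_a)_vG$ and $\varphi'\in(e_{a'})_vG$, it follows that
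$$\langle\varphi',O\varphi\rangle=\langle\varphi',POPz\varphi\rangle\approx\langle\varphi',zPOP\varphi\rangle\approx\langle z\varphi',POP\varphi\rangle=0,$$
with errors at most $\epsilon(d)\|O\|\|\varphi\|\|\varphi'\|$. So the compression of $\tilde O=(e_{a'})_v^\dagger O(e_a)_v$ to $G$ has norm at most $\epsilon(d)\|O\|$. Apply Lemma 5.2 with $e=1$ to the real and imaginary parts of $\pm\tilde O$. This gives the same bound on $G_Y$. ∎

## 6. The gap implies unitarity

We first give an algebraic criterion for unitarisability. We then verify it using Proposition 5.3 and deduce the main theorem.

### 6.1. Almost unitary associators

For simple objects, put $V_{ij}^a=\operatorname{Hom}(a,i\otimes j)$, so that
$$\operatorname{Hom}(l,i\otimes j\otimes k)=\bigoplus_aV_{ij}^a\otimes V_{ak}^l=\bigoplus_bV_{jk}^b\otimes V_{ib}^l.$$
The change of basis between these decompositions is the $F$-matrix. Two positive definite Hermitian forms are *$\eta$-close* if their ratio lies between $e^{-\eta}$ and $e^\eta$ on all non-zero vectors.

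**Lemma 6.1.** *Suppose that for every $\eta>0$ there are three families $\alpha,\alpha',\beta$ of positive definite forms on the spaces $V_{ij}^a$ such that, for all $i,j,k,l$,*
$$\bigoplus_a\alpha_{ij}^a\otimes\beta_{ak}^l\quad\text{and}\quad\bigoplus_b{\alpha'}_{jk}^{\,b}\otimes\beta_{ib}^l\tag{6.1}$$
*are $\eta$-close. Then $\mathcal Z$ is unitarisable.*

*Proof.* Write $\approx$ for $C\eta$-closeness. Put
$$\rho(a)=\beta_{a\mathbb 1}^a(\mathrm{id}),\qquad\lambda(a)=\beta_{\mathbb 1a}^a(\mathrm{id}),\qquad y(a)={\alpha'}_{a\mathbb 1}^{\,a}(\mathrm{id}).$$
Setting first $k=\mathbb 1$ and then $i=\mathbb 1$ in (6.1) gives
$$\alpha_{ij}^a\approx\frac{y(j)}{\rho(a)}\,\beta_{ij}^a,\qquad{\alpha'}_{jk}^{\,b}\approx\frac{y(j)\lambda(j)}{\rho(j)\lambda(b)}\,\beta_{jk}^b .$$
Define $\tilde\beta_{ij}^a=\rho(\mathbb 1)\,\beta_{ij}^a/(\rho(i)\lambda(j))$. Substitute the two relations into (6.1) and divide by $y(j)\rho(i)\lambda(j)\lambda(k)/\rho(\mathbb 1)^2$. We obtain
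$$\bigoplus_a\tilde\beta_{ij}^a\otimes\tilde\beta_{ak}^l\approx\bigoplus_b\tilde\beta_{jk}^b\otimes\tilde\beta_{ib}^l .$$

The unit constraints have norm one for $\tilde\beta$. Choose orthonormal bases containing them. In these bases, the singular values of all $F$-matrices tend to $1$ as $\eta\to0$. A subsequence therefore converges to a unitary solution of the pentagon and triangle equations.

This limit is rigid. Indeed, consider the entries of $F_{a\,a^*a}^a$ and of its inverse for which both intermediate labels are $\mathbb 1$. Their product is independent of the bases, and it is non-zero because $\mathcal Z$ is rigid. Both entries thus remain non-zero in the limit, which provides left and right duals. So the limit is a unitary fusion category.

By Ocneanu rigidity, the gauge orbit of a fusion category is open among the solutions with the same fusion rules [ENO, Theorems 2.27, 2.28 and the proof of 2.31]. Hence the limit is equivalent to $\mathcal Z$. ∎

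### 6.2. Two ways of fusing three anyons

**Theorem 6.2.** *If $\mathcal Z$ is not unitarisable, then $n\leq C\xi^2\log(2\xi)$.*

*Proof.* Fix $\eta>0$ for which the forms in Lemma 6.1 do not exist. We construct them under the assumption $n\geq C_2\xi^2\log(2\xi)$, where $C_2$ is a sufficiently large constant.

Use Proposition 4.1(2) for the geodesic $u_0,\dots,u_{2n}$. Regard $f\in\operatorname{Hom}(l,i\otimes j\otimes k)$ as a morphism $\mathbb 1\to i\otimes j\otimes k\otimes l^*$. For $0<t<n$, let $\Psi_t(f)$ be the state obtained by embedding $i,j,k,l^*$ through the maps $\iota$ at the positions $0,t,n,2n$, with the vacuum elsewhere. Put $q_t(f)=\|\Psi_t(f)\|^2$.

Likewise, $g\in V_{ak}^l$ gives a state $\Phi(g)$ with $a,k,l^*$ at the positions $0,n,2n$. Put $\beta_{ak}^l(g)=\|\Phi(g)\|^2$.

*Step 1: moving the second anyon.* Let $m\in\operatorname{End}(X\otimes X)$ be the composite
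$$X\otimes X\to X\otimes\mathbb 1\cong\mathbb 1\otimes X\to X\otimes X.$$
Then $\Psi_{t+1}=m^{(t)}\Psi_t$ for $1\leq t\leq n-2$. The opposite move undoes this, so $c\leq q_{t+1}/q_t\leq C$. For $\min(t,n-t)\geq C$, Proposition 5.3 at $u_t$ gives
$$\left|\frac{q_{t+1}(f)}{q_t(f)}-\omega_{t,j}\big(m^{(t)\dagger}m^{(t)}\big)\right|\leq\epsilon\big(\min(t,n-t)\big).$$
The subtracted number depends only on $t$ and $j$.

Put $r=\lceil C_1\xi\log(2\xi)\rceil$. Then $\sum_{d\geq r}\epsilon(d)\leq C\xi^4e^{-cr/\xi}$, which is as small as we wish if $C_1$ is large. Multiplying over $r\leq t<n-r$, we find numbers $\gamma_j>0$, depending on no label other than $j$, such that
$$q_{n-r}\ \text{ and }\ \gamma_j\,q_r\ \text{ are }\eta/3\text{-close}.\tag{6.2}$$

*Step 2: fusing it with the first.* For $\phi\in V_{ij}^a$, define
$$O_\phi=m^{(r-1)}\cdots m^{(1)}\big((\iota_i\otimes\iota_j)\,\phi\,(\pi_a\otimes\pi_{\mathbb 1})\big)^{(0)}.$$
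This operator is supported within distance $r+C$ of $u_0$ and satisfies
$$O_\phi\Phi(g)=\Psi_r\big((\phi\otimes\mathrm{id})g\big).$$
Let $\phi$ range over fixed bases of the spaces $V_{ij}^a$, so that $\|O_\phi\|\leq C^r$. Expand $f=\sum_\phi(\phi\otimes\mathrm{id})g_\phi$. Moving the anyon back and applying a dual basis element recovers $\Phi(g_\phi)$ from $\Psi_r(f)$. Therefore
$$\sum_\phi\|\Phi(g_\phi)\|^2\leq C^rq_r(f).\tag{6.3}$$

Define $\alpha_{ij}^a(\phi)=\omega_{0,a}(O_\phi^\dagger O_\phi)$. This form does not depend on $k$ or $l$. Apply Proposition 5.3 at $u_0$, with $Y=\{u_0,u_n,u_{2n}\}$, to every term of
$$q_r(f)=\sum_{\phi,\phi'}\big\langle\Phi(g_{\phi'}),\,O_{\phi'}^\dagger O_\phi\,\Phi(g_\phi)\big\rangle .$$
Together with (6.3), this yields
$$\Big|q_r(f)-\Big(\bigoplus_a\alpha_{ij}^a\otimes\beta_{ak}^l\Big)(f)\Big|\leq C^r\epsilon(n)\,q_r(f).$$

If $C_2$ is large compared with $C_1$, then $n\geq C(r+1)$, as the proposition requires, and $C^r\epsilon(n)$ is as small as we wish. Hence $q_r$ is $\eta/3$-close to $\bigoplus_a\alpha_{ij}^a\otimes\beta_{ak}^l$. Taking $k=\mathbb 1$ shows that each $\alpha_{ij}^a$ is positive definite.

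*Step 3: fusing it with the third.* Repeat Step 2 at $u_n$. That is, split an anyon $b$ at position $n$ into $j$ at $n-1$ and $k$ at $n$, and move $j$ to $n-r$. The three-anyon states are again the states $\Phi$. We obtain positive definite forms ${\alpha''}_{jk}^{\,b}$ such that $q_{n-r}$ is $\eta/3$-close to $\bigoplus_b{\alpha''}_{jk}^{\,b}\otimes\beta_{ib}^l$.

By (6.2), the families $\alpha$, $\beta$ and ${\alpha'}_{jk}^{\,b}=\gamma_j^{-1}{\alpha''}_{jk}^{\,b}$ make the two forms in (6.1) $\eta$-close. This contradicts the choice of $\eta$. ∎

### 6.3. The classification of gapped models

**Theorem 6.3.** *Theorem B holds.*

*Proof.* In case (1), the standard inner products make the site actions $*$-representations [BMCA, LW, HGW]. Each $h_v^I$ is then determined by a central projection of $D$. So all terms commute and the spectrum consists of integers.

Consider case (2). If $H$ is not semisimple, apply Theorem 3.1. Otherwise the model is a string-net model, with $\mathcal C=\operatorname{Rep}H$ in the Hopf case. We claim that $\mathcal Z$ is not unitarisable.

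Carpi, Gaudio, Giorgetti and Hillier [CGGH, Theorem 3.2] show that every indecomposable semisimple module category over a unitary fusion category is the category of modules over a Q-system. In particular, it is unitarisable. Suppose $\mathcal Z$ were unitary. The dual of $\mathcal Z$ with respect to the module category $\mathcal C$ is $\mathcal C\boxtimes\mathcal C^{\mathrm{op}}$ [EGNO, §7.16]. This would then be the unitary category of bimodules over a Q-system, so its subcategory $\mathcal C$ would be unitary.

In the Hopf case, apply the same theorem to the module category given by the forgetful functor. It shows that this functor is isomorphic to a unitary fibre functor. By Tannaka–Krein duality [NT, §2.3], $H$ would be a Kac algebra. This proves the claim.

Now take $\xi^{-2}=\min(1,\delta(\Gamma))$ in Theorem 6.2. If $\xi^2\geq n$, then $\xi^{-2}\leq1/n$. Otherwise $\log(2\xi)\leq C\log\ell$, and the theorem gives $\xi^{-2}\leq C\log\ell/\ell$. This proves the bound for large $\ell$. The finitely many graphs of small diameter are absorbed into $C$. ∎

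**Corollary 6.4.** *Neither of the following families consists of ground spaces of Hermitian Hamiltonians, frustration-free or not, with uniformly bounded finite-range interactions and a uniform gap.*

1. *For non-semisimple $H$ and fixed $L\geq3$: the spaces $G_\emptyset$ on the tori $\Gamma_{L,n}$, $n\geq3$. The same holds for the spaces $G_{\{(0,0)\}}$.*
2. *For non-unitarisable $\mathcal C$: the spaces $G_Y$ with $|Y|\leq4$, on any sequence of round graphs of unbounded diameter.*

*Proof.* The proofs of Theorems 3.4 and 6.2 use the Hamiltonians only through (2.1), and always with one of the two operators having support of bounded size. For any family as in the statement, this estimate holds with a fixed $\xi$ by the exponential clustering theorem for degenerate ground spaces [HKo], [Ha, Theorem 2]. Both proofs then give a contradiction for large $n$. ∎

## 7. Examples and limitations

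### 7.1. Bosonisations of Nichols algebras

A bosonisation $B(V)\#K$ of a finite-dimensional Nichols algebra with $V\neq0$ is never semisimple, since $V$ generates a nilpotent ideal. Theorem A therefore applies whenever it has a pair in involution. This covers the Borel parts of small quantum groups, and in particular the Taft algebras and Sweedler's algebra considered in [HK, §8].

By Proposition 3.3, the ground space on the square torus is the space of traces on $D$, whatever the size of the lattice. The degeneracy is thus topological, but no inner product protects it by a uniform gap.

### 7.2. The Yang–Lee string-net

The non-trivial simple object of the Yang–Lee category has dimension $(1-\sqrt5)/2$, whose modulus differs from its Frobenius–Perron dimension. So the category is not unitarisable. By Theorem B, on every round lattice of diameter $\ell$ and for all inner products, removing at most four site terms leaves a gap of at most $C\log\ell/\ell$. The same applies to every spherical fusion category that is not pseudo-unitary.

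For Hopf algebras, the visible content of Theorem B is semisimplicity, as we know of no semisimple complex Hopf algebra that is not a Kac algebra.

### 7.3. What is not proved

For non-unitary *semisimple* models, our argument needs the holes. We do not prove that their defect-free Hamiltonian is gapless, as the numerical results of [FGH] suggest. We do not claim that the exponent in Theorem B is optimal.

Our theorems concern the subspaces $G_Y$ of a Hilbert space. They do not exclude non-Hermitian realisations. Nor do they exclude that a proper subquotient, such as a bitensor product with a special coefficient, can be protected by a different Hamiltonian.

## References

[AAV] A. Anshu, I. Arad, T. Vidick, *Simple proof of the detectability lemma and spectral gap amplification*, Phys. Rev. B 93 (2016).

[Ba] B. Bartlett, *Three-dimensional TQFTs via string-nets and two-dimensional surgery*, arXiv:2206.13262.

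[BCKA] O. Buerschaper, M. Christandl, L. Kong, M. Aguado, *Electric–magnetic duality of lattice systems with topological order*, Nucl. Phys. B 876 (2013).

[BK] B. Balsam, A. Kirillov Jr., *Kitaev's lattice model and Turaev–Viro TQFTs*, arXiv:1206.2308.

[BMCA] O. Buerschaper, J. M. Mombelli, M. Christandl, M. Aguado, *A hierarchy of topological tensor network states*, J. Math. Phys. 54 (2013).

[CGGH] S. Carpi, T. Gaudio, L. Giorgetti, R. Hillier, *Haploid algebras in $C^*$-tensor categories and the Schellekens list*, Comm. Math. Phys. 402 (2023).

[DHY] C. Delcamp, E. Heng, M. Yu, *A non-semisimple non-invertible symmetry*, arXiv:2412.19635.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.

[ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).

[FGH] M. H. Freedman, J. Gukelberger, M. B. Hastings, S. Trebst, M. Troyer, Z. Wang, *Galois conjugates of topological phases*, Phys. Rev. B 85 (2012).

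[GH] D. Gosset, Y. Huang, *Correlation length versus gap in frustration-free systems*, Phys. Rev. Lett. 116 (2016).

[GLPS] N. Geer, A. Lauda, B. Patureau-Mirand, J. Sussan, *Pseudo-Hermitian Levin–Wen models from non-semisimple TQFTs*, Ann. Phys. 442 (2022).

[GM] D. Gosset, E. Mozgunov, *Local gap threshold for frustration-free spin systems*, J. Math. Phys. 57 (2016).

[GT] L. Gioia, R. Thorngren, *W state is not the unique ground state of any local Hamiltonian*, arXiv:2310.10716.

[Ha] M. B. Hastings, *Locality in quantum systems*, arXiv:1008.5137.

[HGW] Y. Hu, N. Geer, Y.-S. Wu, *Full dyon excitation spectrum in extended Levin–Wen models*, Phys. Rev. B 97 (2018).

[HK] S. Halbig, U. Krähmer, *A non-semisimple Kitaev lattice model*, arXiv preprint, June 2025.

[HKo] M. B. Hastings, T. Koma, *Spectral gap and exponential decay of correlations*, Comm. Math. Phys. 265 (2006).

[JNPW] C. Jones, P. Naaijkens, D. Penneys, D. Wallick, *Local topological order and boundary algebras*, arXiv:2307.12552.

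[Ki] A. Kitaev, *Fault-tolerant quantum computation by anyons*, Ann. Phys. 303 (2003).

[Kir] A. Kirillov Jr., *String-net model of Turaev–Viro invariants*, arXiv:1106.6033.

[Kn] S. Knabe, *Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets*, J. Stat. Phys. 52 (1988).

[LW] M. Levin, X.-G. Wen, *String-net condensation: a physical mechanism for topological phases*, Phys. Rev. B 71 (2005).

[LZ] Z. Liu, Z. Zhao, *Axiomatization of the Levin–Wen wave function*, arXiv:2608.21109.

[MV] C. Meusburger, T. Voß, *Mapping class group actions from Hopf monoids and ribbon graphs*, Quantum Topol. 12 (2021).

[MZ] S. Michalakis, J. Zwolak, *Stability of frustration-free Hamiltonians*, Comm. Math. Phys. 322 (2013).

[NT] S. Neshveyev, L. Tuset, *Compact Quantum Groups and Their Representation Categories*, SMF, 2013.

[Ra] D. E. Radford, *Hopf Algebras*, World Scientific, 2012.

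[Re] N. Read, *Non-Abelian adiabatic statistics and Hall viscosity in quantum Hall states and $p_x+ip_y$ paired superfluids*, Phys. Rev. B 79 (2009).

[Ya] H. Yang, *Associator defects in non-unitary string-nets*, arXiv:2601.06821.
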